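# Simple sharply 2-transitive groups of every characteristic $p>10^4$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Amelio, André and Tent showed that non-split sharply 2-transitive groups exist in every sufficiently large prime characteristic. We prove that they exist in every characteristic $p>10^4$, and that they can be taken to be simple. For these primes, every group with at most one involution, and every sharply 2-transitive group of characteristic $p$, embeds into a simple sharply 2-transitive group of characteristic $p$.

## 1. Introduction

An action of a group $G$ on a set with at least two elements is *sharply 2-transitive* if it is free and transitive on ordered pairs of distinct points. The basic example is the affine group $\mathrm{AGL}(1,F)$ of a skew field $F$. The group $G$ *splits* if it has a non-trivial abelian normal subgroup. Zassenhaus proved that the finite examples split. We refer to [Te] for a recent survey.

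A product of two distinct involutions is called a *translation*. If the involutions of a sharply 2-transitive group have no fixed points, its *characteristic* is 2. Otherwise the action is the conjugation action on the set of involutions, and all translations are conjugate. The characteristic is then their common order, or 0 if that order is infinite.

Non-split examples were found by Rips, Segev and Tent in characteristic 2 [RST], and by Rips and Tent in characteristic 0 [RT]. Simple examples of characteristic 0 are due to André and Tent [AT] and to André and Guirardel [AG]. In characteristic 3 every example splits [Ke].

The closest work to ours is that of Amelio, André and Tent [AAT]. They proved that for all sufficiently large primes $p$, every group without 2-torsion embeds into a non-split sharply 2-transitive group of characteristic $p$. Amelio [Am] later obtained examples of bounded exponent for sufficiently large $p\equiv 3 \pmod 4$.

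Forcing all translations to have order $p$ is a problem of Burnside type, and this is why $p$ has to be large. No numerical bound is given in [AAT]. The proof there uses cones whose radius is at least $10^{20}$ times the hyperbolicity constant of the hyperbolic plane, and relators whose length is exponential in that radius. We prove the following.

**Theorem 1.1.** *Let $p>10^4$ be a prime. A group $H$ embeds into a simple, hence non-split, sharply 2-transitive group of characteristic $p$ in each of the following cases.*

1. *$H$ has at most one involution.*
2. *More generally, every translation of $H$ has order $p$ and generates its own centralizer.*
3. *$H$ is a subgroup of some sharply 2-transitive group of characteristic $p$, for instance of $\mathrm{AGL}(1,F)$ with $F$ a skew field of characteristic $p$.*

Condition (3) is clearly necessary, so the class of groups covered cannot be enlarged. Condition (1) describes exactly the subgroups of point stabilizers (Corollary 2.8).

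One would like to have non-split examples for every prime $p\geq5$. We do not reach this: the primes $5\le p<10^4$ remain open (see Remark 2.9). For comparison, free Burnside groups of rank at least 2 are infinite for odd exponents at least 557 [ART], and the bound 377 has been announced [B377].

As in [AAT], we alternate extensions acting on trees with infinite sequences of small cancellation quotients. The idea of iterating such quotients with uniform constants is due to Delzant and Gromov [DG] and was developed by Coulon [Co]. We give a self-contained version of the small cancellation step, and two features keep its constants small. First, we cone off by single edges instead of deep hyperbolic cones. Second, the induction hypothesis concerns only translations, and bounds the overlap of an axis with its own translates by three periods plus a constant.

Several tools are borrowed. The proof of Lemma 4.2 adapts the windmills of [DGO] and [CMM]. Lifting polygons by bending them at cone points comes from [DHS] and [CM]. Injective hulls [La] provide exact axes.

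**Structure of the paper.** Section 2 deduces Theorem 1.1 from two propositions. Section 3 contains the estimates we need in hyperbolic spaces, and Section 4 develops the small cancellation step. The two propositions are proved in Sections 5 and 6.

## 2. Preliminaries and outline of the proof

Throughout, $p>10^4$ is a prime and $D_p$ is the dihedral group of order $2p$. A translation is *thin* if it has order $p$ and generates its own centralizer. A group is *thin* if all its translations are. In particular, a group with at most one involution is thin.

**Definition 2.1 (Class $\mathcal C(p)$).** Let $G$ be a group with a distinguished subgroup $\Phi\cong\mathrm{AGL}(1,\mathbb F_p)$ and distinct involutions $i,j\in\Phi$, and put $a=ij$. We write $G\in\mathcal C(p)$ if all translations have order $p$, the involution $i$ inverts every element of $\mathrm{Cen}_G(a)$, and every translation not conjugate to $a$ is thin.

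The next lemma is essentially known; compare [BN, Lemma 11.50].

**Lemma 2.2.**

1. *Suppose that $G$ is thin or belongs to $\mathcal C(p)$. Then no translation commutes with an involution, and no non-trivial element commutes with two distinct involutions.*
2. *A group is sharply 2-transitive of characteristic $p$ if and only if it belongs to $\mathcal C(p)$, for some choice of $\Phi,i,j$, and all its translations are conjugate.*

*Proof.* (1) It suffices to show that for distinct involutions $r,s$, the group $\mathrm{Cen}(rs)$ has exponent $p$ and is inverted by $r$. This is clear if $rs$ is thin, so assume $rs=a$. The group $\mathrm{Cen}(a)$ is abelian because $i$ inverts it. Each of its non-trivial elements $c$ is the translation $i\cdot ic$. Finally, $r\in i\,\mathrm{Cen}(a)$.

(2) Let $G\in\mathcal C(p)$. The involutions inverting $a$ lie in $i\,\mathrm{Cen}(a)$. They are conjugate under $\mathrm{Cen}(a)$, since $ic^2=c^{-1}ic$. So if all translations are conjugate, $G$ is transitive on pairs of distinct involutions. It acts freely on these pairs by (1).

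Conversely, let $G$ be sharply 2-transitive of characteristic $p$, and let $i\ne j$ be involutions. Any two distinct involutions of $\langle i,j\rangle\cong D_p$ generate it. Hence its normalizer $\Phi$ maps isomorphically onto $\mathrm{Aut}(D_p)\cong\mathrm{AGL}(1,\mathbb F_p)$. Let $c\in\mathrm{Cen}(a)$. The element $ic^{-1}ic\in \mathrm{Cen}(a)$ is trivial or a translation, so it is the square of one of its powers $e$. Then $i$ inverts $e$, and $c^{-1}ic=e^{-1}ie$. Thus $ce^{-1}$ centralizes $i$ and $j$, and $c=e$. ∎

**Definition 2.3 (Class $\mathcal C'(p)$).** Let $G$ act without inversions on a simplicial tree $T$. We write $(G,T)\in\mathcal C'(p)$ if:

1. every elliptic translation has order $p$ and fixes no segment of length 3;
2. no non-trivial element commutes with two involutions whose product is loxodromic.

The following two results are proved in Sections 6 and 5 respectively.

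**Proposition 2.4.** *Let $G\in\mathcal C(p)$ and let $H$ be thin. Suppose either that $C=1$, or that $C=\mathrm{Cen}_G(i)$ is a subgroup of $H$ and $i$ is the only involution of $H$. Then there is $(G^*,T)\in\mathcal C'(p)$ with $G*_CH\le G^*$ and $|G^*|\le\max\{\aleph_0,|G|,|H|\}$, such that:*

1. *$G$ and $H$ each fix a vertex;*
2. *every elliptic translation of $G^*$ is conjugate to $a$;*
3. *$\mathrm{Cen}_{G^*}(a)=\mathrm{Cen}_G(a)$.*

**Proposition 2.5.** *If $(G,T)\in\mathcal C'(p)$, then $G$ has a quotient $\bar G$ such that:*

1. *every vertex stabilizer embeds into $\bar G$;*
2. *every translation of $\bar G$ is thin or is the image of an elliptic translation of $G$;*
3. *for every elliptic translation $t\in G$, the centralizer of $\bar t$ is the image of $\mathrm{Cen}_G(t)$.*

Simplicity will come from an elementary observation.

**Lemma 2.6.** *Let $S$ be a group with a unique involution $i$. Then $S$ is a proper subgroup of a group $S^+$ of cardinality $\max\{\aleph_0,|S|\}$ whose only involution is $i$, and in which the normal closure of any $g\in S\setminus\langle i\rangle$ contains $S$.*

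*Proof.* Form $S*_{\langle i\rangle}(\langle i\rangle\times\langle z\rangle)$ with $z$ of infinite order. For each element $w$ of infinite order in this group, add a stable letter that commutes with $i$ and conjugates $w$ to $z$. In the resulting group $S^+$, the element $i$ is central and every element of finite order is conjugate into $S$. The elements $[g,z]$ and $g'z$, for $g'\in S$, have infinite order. So the normal closure of $g$ contains $z$ and every $g'z$. ∎

**Theorem 2.7 (Embedding theorem).** *Let $G$ be sharply 2-transitive of characteristic $p>10^4$, and let $H$ be thin. Then $G$ and $H$ embed into a simple sharply 2-transitive group $\mathbf G$ of characteristic $p$ and cardinality $\max\{\aleph_0,|G|,|H|\}$. Moreover, $\mathrm{Cen}_{\mathbf G}(a)=\mathrm{Cen}_G(a)$.*

*Proof.* Applying Proposition 2.4 and then Proposition 2.5 gives a group in $\mathcal C(p)$ containing both input groups. All their translations become conjugate to $a$, and the centralizer of $a$ does not change.

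Let $G_1$ be obtained in this way from $G$ and $H$, with $C=1$. Given $G_n$, the group $S_n=\mathrm{Cen}_{G_n}(i)$ has a unique involution. Let $G_{n+1}$ be obtained from $G_n$ and $S_n^+$, with $C=S_n$. The union $\mathbf G$ of the $G_n$ belongs to $\mathcal C(p)$, and all its translations are conjugate. By Lemma 2.2 it is sharply 2-transitive of characteristic $p$. Only simplicity remains to be checked.

Let $M\neq1$ be a normal subgroup. A non-trivial element of $M$ fails to commute with some involution, and their commutator is a translation. So $M$ contains all translations. If $g\in\mathbf G$ and $r=gig^{-1}$, then some $e\in\langle ri\rangle\le M$ conjugates $i$ to $r$. Hence $g=ec$, where $e\in M$ is inverted by $i$ and $c\in\mathrm{Cen}_{\mathbf G}(i)$.

If $M\cap\mathrm{Cen}_{\mathbf G}(i)\not\le\langle i\rangle$, then $M$ contains every $S_n$ by Lemma 2.6, and so $M=\mathbf G$.

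Otherwise, the decomposition $g=ec$ shows that each element of $M$ is an involution or is inverted by $i$. Thus $i$ inverts every translation, and so does its conjugate $j$. All translations then lie in $\mathrm{Cen}_{\mathbf G}(a)\le G$, so all involutions lie in $G$. Sharp 2-transitivity forces $\mathbf G=G$, contradicting $S_1^+\ne S_1$. ∎

Theorem 1.1 follows. In cases (1) and (2) take $G=\mathrm{AGL}(1,\mathbb F_p)$. In case (3) take for $G$ the given overgroup, together with the trivial thin group.

**Corollary 2.8.** *Let $p>10^4$ be a prime.*

1. *A group embeds into a point stabilizer of a simple sharply 2-transitive group of characteristic $p$ if and only if it has at most one involution.*
2. *There are $2^{\aleph_0}$ isomorphism types of countable simple sharply 2-transitive groups of characteristic $p$.*

*Proof.* Point stabilizers are centralizers of involutions, and distinct involutions do not commute. Conversely, if $H$ has at most one involution, then $H$ or $H\times C_2$ has exactly one. That involution is central, and Theorem 2.7 gives (1). For (2), there are $2^{\aleph_0}$ finitely generated torsion-free groups, and a countable group contains only countably many of them. ∎

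**Remark 2.9.** Any non-split example of odd characteristic contains three involutions that generate an infinite group. Indeed, a finite subgroup with at least two involutions acts on them as a Frobenius group, and they form one coset of its kernel. If every three involutions $r,s,u$ generated a finite group, then $rsu$ would always be an involution. All translations would then commute, and the group would split. So a non-split example for any of the remaining primes would also settle the Burnside problem for keis [NP] in that exponent.

## 3. Hyperbolic spaces and group actions

### 3.1. Lines and projections

Write $\langle x,y\rangle_w=\frac12(d(x,w)+d(y,w)-d(x,y))$. A metric space is *1-hyperbolic* if, for all $x,y,z,w$,
$$\langle x,z\rangle_w\ge\min\{\langle x,y\rangle_w,\langle y,z\rangle_w\}-1 .$$
Equivalently,
$$d(x,z)+d(y,w)\le\max\{d(x,y)+d(z,w),\ d(y,z)+d(x,w)\}+2.$$

In this subsection $X$ is geodesic and 1-hyperbolic. Let $m$ be the point of a geodesic $[x,z]$ at distance $\langle y,z\rangle_x$ from $x$. The four-point inequality gives
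$$d(y,m)\le\langle x,z\rangle_y+2,\qquad\text{hence}\qquad\langle x,y\rangle_m\le1,\quad\langle y,z\rangle_m\le1.\tag{3.1}$$

A *line* is an isometric copy $Y$ of $\mathbb R$. Define $h_Y(x)\ge0$ and $\pi_Y(x)$ by
$$h_Y(x)\mp\pi_Y(x)=\lim_{\tau\to+\infty}\big(d(x,Y(\pm\tau))-\tau\big).$$
We regard $\pi_Y(x)$ as a point of $Y$. Then $h_Y$ and $\pi_Y$ do not depend on the parametrization, so they are equivariant under isometries. On $Y$ we have $h_Y=0$ and $\pi_Y=\mathrm{id}$. Put $d_Y(x,y)=d(\pi_Y(x),\pi_Y(y))$.

**Lemma 3.1.** *Let $Y$ be a line and $x,y\in X$.*

1. *We have $|h_Y(x)-h_Y(y)|+d_Y(x,y)\le d(x,y)\le h_Y(x)+h_Y(y)+d_Y(x,y)+2$. If $d_Y(x,y)>1$, then also $d(x,y)\ge h_Y(x)+h_Y(y)+d_Y(x,y)-2$.*
2. *Let $m\in Y$ lie between $\pi_Y(x)$ and $\pi_Y(y)$. Then $\langle x,y\rangle_m\le3$ if $d_Y(x,y)>1$, and $\langle x,y\rangle_m\le1$ if $y\in Y$.*
3. *Let $Y'$ be a line such that $\pi_Y(Y')$ is at distance more than 1 from $\pi_Y(x)$. If $m\in Y$ lies between them (possibly $m=\pi_Y(x)$), then $d_{Y'}(x,m)\le3$.*

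*Proof.* The first inequality holds because $h_Y\pm\pi_Y$ are 1-Lipschitz. Apply the four-point inequality to $x,y,Y(-\tau),Y(\tau)$. After subtracting $2\tau$, the three sums tend to $d(x,y)$ and $h_Y(x)+h_Y(y)\pm d_Y(x,y)$. The two largest differ by at most 2, which proves (1). Part (2) follows from (1).

In (3), part (2) shows that $d(x,y')-d(m,y')$ lies in $[d(x,m)-6,\,d(x,m)]$ for all $y'\in Y'$. Let $y'$ tend to the two ends of $Y'$ and subtract. ∎

In particular $\pi_Y$ is 1-Lipschitz, so it maps lines to intervals. We measure the overlap of two lines by
$$[x,y;x',y']=\tfrac12\big(d(x,y)+d(x',y')-d(x,x')-d(y,y')\big),\qquad \omega(Z,Y)=\sup_{x,y\in Z,\ x',y'\in Y}[x,y;x',y'].$$

**Lemma 3.2.** *Let $Y$ and $Z$ be lines.*

1. *If $\omega(Z,Y)\le c$ with $c\ge0$, then $\operatorname{diam}\pi_Z(Y)\le c+4$.*
2. *If the segment of $Z$ between $\pi_Z(x)$ and $\pi_Z(y)$ meets $\pi_Z(Y)$ in an interval of length $\mu$, then $d_Y(x,y)\ge\mu-5$. Consequently $\operatorname{diam}\pi_Y(Z)\le\operatorname{diam}\pi_Z(Y)+5$.*
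3. *Let an isometry $r$ act on $Z$ as the reflection in $m$. If both points of $Z$ at distance $\sigma>1$ from $m$ lie in $\pi_Z(Y)$, then $\omega(Y,rY)\ge2\sigma-4$.*
4. *Let isometries $t$ and $t'$ act as non-trivial shifts on $Z$ and $Y$ respectively, and orient the lines accordingly. Let $x_0\le y_0$ in $Z$ and $x_0'\le y_0'$ in $Y$. Then for all $o,o'\in X$ and all large $n$,*
$$[t^{-n}o,t^no;t'^{-n}o',t'^no']\ge[x_0,y_0;x_0',y_0']-6.$$

*Proof.* All estimates come from Lemma 3.1(1). Let $y_1,y_2\in Y$ be such that $\pi_Z(x),\pi_Z(y_1),\pi_Z(y_2),\pi_Z(y)$ occur in this order and $d_Z(y_1,y_2)>1$. Using the coordinates of $Z$ on the left and those of $Y$ on the right, we get
$$d_Z(y_1,y_2)-4\le[x,y;y_1,y_2]\le d_Y(x,y)+1 .$$
This proves (1) and the first part of (2). The second part follows by exchanging $Y$ and $Z$.

For (3), let $y_\pm\in Y$ project to the two given points, and put $h=h_Z(y_-)+h_Z(y_+)$. Then $d(y_-,y_+)\ge h+2\sigma-2$ and $d(y_\mp,ry_\pm)\le h+2$. So $[y_-,y_+;ry_+,ry_-]\ge2\sigma-4$.

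For (4), put $x=t^{-n}o$ and $y=t^no$. For large $n$ we have $d(x,y)\ge d(x,x_0)+d(x_0,y_0)+d(y_0,y)-6$, and likewise for the primed points. Bound $d(x,x')$ and $d(y,y')$ by the triangle inequality. ∎

### 3.2. Injective hulls

For a metric space $X$, let $\Delta(X)$ be the set of functions $f:X\to\mathbb R$ with $f(x)+f(y)\ge d(x,y)$ for all $x,y$. The *injective hull* $\mathcal E(X)$ is the set of minimal elements of $\Delta(X)$, with the supremum metric. We use the following facts [La, Propositions 1.3, 3.1 and 3.3].

- The space $\mathcal E(X)$ is geodesic and contains $X$ isometrically. It is 1-hyperbolic if $X$ is.
- There is a retraction $P:\Delta(X)\to\mathcal E(X)$ that does not increase supremum distances.

Both constructions use only the metric. So isometries of $X$ act on $\mathcal E(X)$ and commute with $P$.

We write $\ell(g)=\lim d(o,g^no)/n$ for the stable length of an isometry $g$.

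**Lemma 3.3.** *Let a group $D$ act by isometries on $X$, and let $o\in X$.*

1. *If $D$ is finite, it fixes a point of $\mathcal E(X)$.*
2. *Suppose that $D$ is infinite dihedral and contains an element $t$ with $\ell(t)>0$ and $\sup_{n\geq 0}(d(o,t^no)-n\ell(t))<\infty$. Then $D$ preserves a line in $\mathcal E(X)$.*

*Proof.* For (1), apply $P$ to the function $x\mapsto\max_{g\in D}d(x,go)$.

For (2), let $D$ act isometrically on $\mathbb R$ with $t$ shifting by $\ell(t)$. Since $\langle t\rangle$ has finite index, there is $c$ with $d(go,g'o)\le|g\cdot0-g'\cdot0|+2c$ for all $g,g'\in D$. Hence the functions
$$f_\tau(x)=c+\inf_{g\in D}\big(d(x,go)+|\tau-g\cdot0|\big)$$
belong to $\Delta(X)$. The map $\tau\mapsto P(f_\tau)$ is equivariant and 1-Lipschitz. As $t^n$ moves every point by at least $n\ell(t)$, this map is isometric. ∎

### 3.3. Admissible actions

**Definition 3.4.** An isometric action of $G$ on a geodesic 1-hyperbolic space $X$ is *admissible* if every translation $t$ satisfies one of the following conditions.

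- **(E)** It has order $p$ and fixes a point.
- **(L)** We have $\ell(t)\ge3/25$, the group $E(t)=N_G(\langle t\rangle)$ is infinite dihedral, and $E(t)$ preserves a line $Z$ with $\omega(Z,gZ)\le3\ell(t)+10$ for all $g\notin E(t)$.

In case (L), every translation $t'\in E(t)$ satisfies $E(t')=E(t)$. Moreover, $E(t)$ is self-normalizing and is the stabilizer of $Z$.

For each such group, we choose a line as in (L) for a generator of its cyclic subgroup of index 2. We make these choices equivariantly and call the chosen lines *axes*. For an axis $Z$ we denote the group by $E_Z$ and the generator by $t_Z$, and we put $\ell_Z=\ell(t_Z)$.

The involutions of $E_Z$ act on $Z$ as reflections, whose *centres* are spaced $\ell_Z/2$ apart. No translation preserves two distinct axes.

## 4. Geometric small cancellation

Fix an admissible action of $G$ on $X$. Let $\mathcal Y$ be the set of axes $Y$ with $\ell_Y\le6$. For $Y\in\mathcal Y$ put
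$$K_Y=\langle t_Y^p\rangle,\qquad L_Y=p\,\ell_Y>1200 .$$
Let $K$ be the normal subgroup generated by the groups $K_Y$, and put $\hat G=G/K$.

### 4.1. Overlaps and a Greendlinger lemma

Let $Y\in\mathcal Y$ and let $Z\ne Y$ be any axis. The *core* of $\pi_Z(Y)$ is the open interval, possibly empty, obtained by removing length 16 from each end.

**Lemma 4.1.** *An involution of $E_Z$ whose centre lies in the core belongs to $E_Y$, and there is at most one such involution. Hence $\operatorname{diam}\pi_Z(Y)\le\ell_Z+32$, which is at most 38 if $Z\in\mathcal Y$.*

*Proof.* For such an involution $r$, Lemma 3.2(3) gives $\omega(Y,rY)>28\ge3\ell_Y+10$, so $r\in E_Y$. Two of them would give a translation preserving both $Y$ and $Z$. So the core has length at most $\ell_Z$. ∎

**Lemma 4.2.** *Fix $o\in X$. One can assign to the elements of $K$ a complexity, with values in a well-ordered set, with the following property. For every $k\ne1$ there are $Y\in\mathcal Y$ and $q\in K_Y$ such that $d_Y(o,ko)\ge L_Y-144$ and $qk$ has smaller complexity than $k$.*

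*Proof.* All lines in this proof belong to $\mathcal Y$. For $\mathcal W\subseteq\mathcal Y$, put $K_{\mathcal W}=\langle K_Y:Y\in\mathcal W\rangle$ and $O=K_{\mathcal W}\,o$. For $Y\notin\mathcal W$, let $I(Y)$ be the smallest closed interval containing $\pi_Y(O)$. Call $\mathcal W$ a *windmill* if it is $K_{\mathcal W}$-invariant and all the intervals $I(Y)$ have length at most 98. The empty set is a windmill. We show how to enlarge a given windmill $\mathcal W$.

*Step 1: the lines to be added.* Call $Y\notin\mathcal W$ *hidden* if there is $Y'\notin\mathcal W\cup\{Y\}$ such that $\pi_{Y'}(Y)$ is at distance more than 5 from $I(Y')$. In that case
$$\operatorname{diam}I(Y)\le6\qquad\text{and}\qquad h_{Y'}(o)\le h_Y(o)-1.\tag{4.1}$$
The first inequality is Lemma 3.1(3), with $m$ the endpoint of $I(Y')$ facing $\pi_{Y'}(Y)$. The second follows from $h_Y(o)+2\ge d(o,\pi_Y(o))\ge h_{Y'}(o)+5-2$.

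Let $\mathcal N$ be the set of lines outside $\mathcal W$ that are not hidden. It is $K_{\mathcal W}$-invariant. By Lemma 4.1,
$$\pi_Y(N)\text{ lies in the 43-neighbourhood of }I(Y)\quad\text{for }N\in\mathcal N,\ Y\notin\mathcal W\cup\{N\}.\tag{4.2}$$
Put $K'=K_{\mathcal W\cup\mathcal N}$ and $\mathcal W'=K'(\mathcal W\cup\mathcal N)$, so that $K_{\mathcal W'}=K'$.

*Step 2: chains.* Every $k\in K'$ can be written as $k=q_1\cdots q_mk_0$, where $k_0\in K_{\mathcal W}$, $1\ne q_j\in K_{N_j}$, $N_j\in\mathcal N$ and $N_j\ne N_{j+1}$. Put $g_j=q_1\cdots q_j$ and $Y_j=g_{j-1}N_j=g_jN_j$. The intervals
$$I_j^-=g_{j-1}I(N_j),\qquad I_j^+=g_jI(N_j)$$
of $Y_j$ are at distance at least $L_{Y_j}-98$ from each other. By (4.2), $\pi_{Y_j}(Y_{j\pm1})$ lies in the 43-neighbourhood of $I_j^\pm$.

Let $w\in O$ and $w'\in g_mO$. We claim that, for all $j$,
$$d(\pi_{Y_j}(w),I_j^-)\le46,\qquad d(\pi_{Y_j}(w'),I_j^+)\le46.\tag{4.3}$$
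The first inequality is clear for $j=1$. If it holds for $j$, then $\pi_{Y_j}(w)$ is at distance more than 1 from $\pi_{Y_j}(Y_{j+1})$. By Lemma 3.1(3), $\pi_{Y_{j+1}}(w)$ is within 3 of $\pi_{Y_{j+1}}(Y_j)$, so the inequality holds for $j+1$. The second inequality is proved in the same way, starting from $j=m$.

*Step 3: $\mathcal W'$ is a windmill.* Let $Y\notin\mathcal W'$. By $K'$-invariance, it suffices to bound $d_Y(w,w')$ for $w,w'$ as in Step 2. Each line $g_j^{-1}Y$ is hidden, so $J_j=g_jI(g_j^{-1}Y)$ has length at most 6. By (4.2), $\pi_Y(Y_j)$ lies in the 43-neighbourhoods of both $J_{j-1}$ and $J_j$.

By (4.3) we have $d_{Y_j}(w,w')>40$. So one of $\pi_{Y_j}(w)$ and $\pi_{Y_j}(w')$ is at distance more than 1 from $\pi_{Y_j}(Y)$. By Lemma 3.1(3), one of $\pi_Y(w)$ and $\pi_Y(w')$ is therefore within 46 of both $J_{j-1}$ and $J_j$.

Note that $\pi_Y(w)\in J_0$ and $\pi_Y(w')\in J_m$. Take the largest $j\in\{0,\dots,m\}$ such that $\pi_Y(w)$ is within 46 of $J_j$. Then $\pi_Y(w')$ is also within 46 of $J_j$. Hence $d_Y(w,w')\le46+6+46=98$.

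*Step 4: conclusion.* Put $\mathcal W_0=\varnothing$ and $\mathcal W_{n+1}=\mathcal W_n'$. By (4.1) and induction, $\mathcal W_n$ contains every $Y$ with $h_Y(o)<n$. So the groups $K_{\mathcal W_n}$ exhaust $K$.

Give the identity the least complexity. For $k\neq 1$, let $n$ be minimal with $k\in K_{\mathcal W_{n+1}}$, and let $m\ge1$ be minimal in a decomposition as in Step 2. The complexity of $k$ is $(n,m)$, ordered lexicographically. By (4.3), $d_{Y_1}(o,ko)\ge L_{Y_1}-98-46$. So $Y=Y_1$ and $q=q_1^{-1}$ have the required properties. ∎

An element of least complexity in a subset of $K$ will be called *simplest with respect to $o$*.

**Corollary 4.3.** *The group $K$ acts freely on $X$, and $K\cap E_Y=K_Y$ for all $Y\in\mathcal Y$.*

*Proof.* The first claim is immediate. If the second fails, let $k\in(K\cap E_Y)\setminus K_Y$ be simplest with respect to some $o\in Y$. By Lemma 4.1, the line provided by Lemma 4.2 must be $Y$. Then $qk$ is a simpler element of the same set. ∎

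### 4.2. The cone-off

Let $\Gamma$ be the graph whose vertices are the points of $X$ together with an *apex* $v_Y$ for each $Y\in\mathcal Y$. Distinct points of $X$ at distance at most 1 are joined by an edge of length 1. The apex $v_Y$ is joined to each point of $Y$ by an edge of length 19.

Let $\rho$ be the path metric of $\Gamma$. It takes integer values on vertices, so geodesics exist, and $\rho\le\lceil d\,\rceil$ on $X$. Gromov products and projections will always refer to $d$.

**Lemma 4.4.** *Let $x,y,m\in X$.*

1. *If $\langle x,y\rangle_m\le c$ for an integer $c\ge0$, then*
$$\rho(x,m)\le\rho(x,y)+c+4\qquad\text{and}\qquad\rho(x,m)+\rho(m,y)\le\rho(x,y)+2c+48.$$
2. *The space $(X,\rho/50)$ is 1-hyperbolic.*
3. *If $Y\in\mathcal Y$ and $d_Y(x,y)>130$, then every geodesic of $\Gamma$ from $x$ to $y$ passes through $v_Y$.*

*Proof.* (1) Subdivide a geodesic of $\Gamma$ at points $y=z_0,z_1,\dots,z_n=x$ of $X$. We do this so that the odd-numbered pieces avoid the apices (and may be trivial), while each even-numbered piece consists of two edges through an apex.

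Repeated use of hyperbolicity gives $k\ge1$ with $\langle z_{k-1},z_k\rangle_m\le c+k$. Join $z_k$ to $z_{k-1}$ by a geodesic of $X$, chosen inside the relevant axis if $k$ is even. By (3.1) it contains a point $w$ with $d(w,m)\le c+k+2$. Also $\rho(z_k,w)\le\rho(z_k,z_{k-1})$. Therefore
$$\rho(x,m)\le\rho(x,y)-38\lfloor(k-1)/2\rfloor+c+k+2\le\rho(x,y)+c+4.$$

For the second inequality we may assume $x\ne y$. Each vertex $w\in X$ of the geodesic satisfies $\langle w,y\rangle_m\le c+1$ or $\langle x,w\rangle_m\le c+1$. The former holds at $x$ and the latter at $y$. So there are two successive vertices $w,w'$ in $X$ satisfying the former and the latter respectively, and $\rho(w,w')\le38$. Now add $\rho(x,m)\le\rho(x,w')+c+5$ and $\rho(y,m)\le\rho(y,w)+c+5$.

(2) Given $x,y,z,w\in X$, choose $m\in[x,z]$ as in (3.1). One of $\langle x,w\rangle_m$ and $\langle w,z\rangle_m$ is at most 1. So two opposite sides of the quadrilateral $xyzw$ have Gromov product at most 1 at $m$. By (1), the sum of the $\rho$-distances from $m$ to the four points exceeds the sum of the $\rho$-lengths of these two sides by at most 100. The former sum is at least $\rho(x,z)+\rho(y,w)$.

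(3) Suppose that a geodesic avoids $v_Y$. By Lemma 4.1, $d_Y\le\rho$ for pairs of its vertices in $X$. Let $w$ be the first such vertex with $d_Y(x,w)>1$, and let $w'$ be the last with $d_Y(w',y)>1$. Both quantities are at most 39, and $w'$ does not precede $w$.

By Lemma 3.1(2) and part (1), $\rho(x,\pi_Y(x))\le\rho(x,w)+7$ and $\rho(y,\pi_Y(y))\le\rho(y,w')+7$. Comparing with a path through $v_Y$ gives $\rho(w,w')\le52$. So $d_Y(x,y)\le39+52+39=130$. ∎

### 4.3. The quotient

Let $\hat\Gamma=\Gamma/K$, with path metric $\hat\rho$. Hats denote images in the quotient. Paths in $\hat\Gamma$ lift to $\Gamma$, and lifts of geodesics are geodesics. By Corollary 4.3, the stabilizer of $\hat v_Y$ in $\hat G$ is $E_Y/K_Y\cong D_p$.

Call a pair $(x,y)$ of points of $X$ *reduced* if $d_Y(x,y)\le L_Y/2+55$ for all $Y\in\mathcal Y$. By Lemma 3.1(1),
$$d_Y(x,y)>L_Y/2+3\quad\Longrightarrow\quad d(x,qy)<d(x,y)-2\ \text{ for some }q\in K_Y.\tag{4.4}$$
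So for all $x,y\in X$ there is $k\in K$ such that $(x,ky)$ is reduced.

**Lemma 4.5.** *Let $(x,y)$ be reduced. Consider a path from $\hat x$ to $\hat y$ made of three geodesics of $\hat\Gamma$, possibly trivial, with endpoints in $X/K$. This path lifts to a path from $x$ to $y$.*

*Suppose in addition that the middle geodesic has a lift $\gamma$ whose endpoints $w,w'$ satisfy $d_Y(w,w')\le140$ for all $Y\in\mathcal Y$. Then the middle part of the lift can be taken to be a $K$-translate of $\gamma$.*

*Proof.* Consider the lifts starting at $x$. In the second case, consider only those whose middle part is a $K$-translate of $\gamma$. Choose one ending at $ky$, with $k$ simplest with respect to $y$.

If $k\ne1$, take $Y$ and $q$ from Lemma 4.2. Then $d_Y(x,ky)\ge L_Y/2-199>401$. So the endpoints of one of the three pieces have $d_Y>130$. In the second case this holds for an outer piece. That piece passes through $v_Y$. Applying $q$ to the part of the path after $v_Y$ gives a lift of the same kind ending at $qky$, a contradiction. ∎

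In particular,
$$\hat\rho(\hat x,\hat y)=\rho(x,y)\quad\text{for every reduced pair }(x,y).\tag{4.5}$$
Every quadrilateral with corners in $X/K$ thus lifts with the same side lengths, and lifting does not shorten its diagonals. By Lemma 4.4(2), $(X/K,\hat\rho/50)$ is 1-hyperbolic. We define
$$\hat X=\mathcal E(X/K,\ \hat\rho/50).$$
This is a geodesic 1-hyperbolic space on which $\hat G$ acts by isometries.

**Lemma 4.6.**

1. *If $t\in G$ is a translation of order $p$, then $\mathrm{Cen}_{\hat G}(\hat t)$ is the image of $\mathrm{Cen}_G(t)$.*
2. *An element of order $p$ of $\hat G$ that fixes an apex fixes no other apex. In particular, it generates its own centralizer.*

*Proof.* (1) Let $t$ fix $x\in X$, and let $\hat g$ commute with $\hat t$. Choose a lift $g$ such that $(x,y)$ is reduced, where $y=gx$. The element $k=tgt^{-1}g^{-1}\in K$ sends $y$ to $ty$.

If $k\ne1$, there is $Y\in\mathcal Y$ with $d_Y(y,ty)\ge L_Y-144$. Both $(x,y)$ and $(x,ty)$ are reduced, so $d_Y(x,y)$ and $d_Y(x,ty)=d_{t^{-1}Y}(x,y)$ both exceed 401. A geodesic from $x$ to $y$ then passes through $v_Y$ and $t^{-1}v_Y$. These apices are equidistant from $x$, so they coincide. This is impossible, since $E_Y$ has no element of order $p$. Hence $k=1$.

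(2) Let $t\in\langle t_Y\rangle\setminus K_Y$, and suppose that $\hat t$ fixes $\hat v_{Y'}\ne\hat v_Y$. After moving $Y'$ by an element of $K$, we have a reduced pair $(x,y)$ with $x\in Y$ and $y\in Y'$. Among the $k\in K$ such that $kY'=t'Y'$ for some $t'\in tK_Y$, choose one that is simplest with respect to $y$. The translation $t'$ preserves no axis other than $Y$, so $k\ne1$.

Lemma 4.2 gives $W\in\mathcal Y$ with $d_W(y,ky)\ge L_W-144$. By the choice of $k$, the line $W$ is neither $Y$ nor $t'Y'$. Hence
$$d_W(y,ky)\le d_W(y,x)+38+d_W(t'x,t'y)+38 .$$
Since $(x,y)$ is reduced, both $d_W(x,y)$ and $d_{t'^{-1}W}(x,y)$ are at least $L_W/2-275>325$. They still exceed 130 if $x$ is replaced by any other point of $Y$. So a geodesic from $v_Y$ to $y$ passes through $v_W$ and $t'^{-1}v_W$, which are equidistant from $v_Y$. Thus $t'W=W$, a contradiction.

The centralizer of $\hat t$ therefore fixes $\hat v_Y$ and lies in a copy of $D_p$. ∎

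**Lemma 4.7.** *Every involution $\hat u\in\hat G$ is the image of an involution of $G$.*

*Proof.* This is clear if $\hat u$ fixes an apex, because $p$ is odd. Otherwise, choose a vertex of $\hat\Gamma$ of minimal displacement under $\hat u$. Every vertex on a geodesic from it to its image also has minimal displacement. So we may take it to be some $\hat x\in X/K$.

Choose a lift $u$ such that $(x,ux)$ is reduced. If $u^2\ne1$, there is $Y\in\mathcal Y$ with $d_Y(x,u^2x)\ge L_Y-144$. As before, $d_Y(x,ux)$ and $d_{u^{-1}Y}(x,ux)$ both exceed 401. So a geodesic from $x$ to $ux$ passes through $v_Y$ and $u^{-1}v_Y$. Then $\hat u$ moves $\hat v_Y$ by less than $\rho(x,ux)=\hat\rho(\hat x,\hat u\hat x)$, a contradiction. ∎

## 5. Proof of Proposition 2.5

### 5.1. Stability of admissibility

We keep the notation of Section 4. The induction step is the following.

**Proposition 5.1.** *The action of $\hat G$ on $\hat X$ is admissible.*

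We first choose good lifts of translations.

**Lemma 5.2.** *Every translation $\hat t$ of $\hat G$ satisfies one of the following.*

1. *It has order $p$, and it is thin or the image of a translation of order $p$.*
2. *It is the image of a translation $t=rs$ of infinite order, with axis $Z\notin\mathcal Y$, such that every pair of points of $Z$ is reduced.*

*In case (2), the stable length $\lambda$ of $t$ in $\Gamma$ satisfies*
$$\lambda\ge6,\qquad\ell(\hat t)=\lambda/50,\qquad\rho(o,t^no)\le n\lambda+48\quad(o\in Z,\ n\ge0).\tag{5.1}$$

*Proof.* Write $\hat t=\hat r\hat s$ and consider all lifts of $\hat r,\hat s$ to involutions $r,s$; these exist by Lemma 4.7. If some product $rs$ has order $p$ or preserves a line of $\mathcal Y$, then (1) holds by Lemma 4.6(2).

Otherwise, choose $r,s$ with $\ell(rs)$ within 1 of the infimum. Put $t=rs$ and $D=\langle r,s\rangle$. Let $x_r,x_s$ be the centres of $r,s$ on the axis $Z$ of $t$, so that $\ell(t)=2d(x_r,x_s)$. If other lifts $r',s'$ fix points $x',y'$, then $\ell(r's')\le2d(x',y')$. Hence
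$$d(x',y')>d(x_r,x_s)-1.\tag{5.2}$$

Let $Y\in\mathcal Y$. We bound the core of $\pi_Z(Y)$, and for this we may move $Y$ by elements of $D$.

Suppose first that the core contains no centre of an involution of $D$. We may assume that it lies in $[x_r,x_s]$. By (4.4) and (5.2), $d_Y(x_r,x_s)\le L_Y/2+3$. By Lemma 3.2(2), the core has length at most $L_Y/2+8$.

Otherwise we may assume, by symmetry, that the core contains $x_r$. By Lemma 4.1, $r\in E_Y$. So the core is symmetric about $x_r$, and one half of it lies in $[x_r,x_s]$. The involutions in $K_Yr$ all lift $\hat r$. Their centres on $Y$ are spaced $L_Y/2$ apart and include $\pi_Y(x_r)$. If $d_Y(x_r,x_s)>L_Y/4+3$, then by Lemma 3.1(1) one of these centres $x'$ satisfies $d(x',x_s)<d(x_r,x_s)-2$, contradicting (5.2). So by Lemma 3.2(2) the core has length at most $2(L_Y/4+8)$.

In both cases $\operatorname{diam}\pi_Z(Y)\le L_Y/2+48$, and so $\operatorname{diam}\pi_Y(Z)\le L_Y/2+53$. This proves (2).

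By (4.5), $\ell(\hat t)=\lambda/50$. By Lemma 4.4(1), the sequence $\rho(o,t^no)-48$ is superadditive, which gives the last inequality in (5.1).

Finally, $\ell_Z>6$. An edge of length 1 changes $\pi_Z$ by at most 1. A passage through an apex has length 38 and changes $\pi_Z$ by at most $\ell_Z+32\le38\ell_Z/6$. So $d_Z\le(\ell_Z/6)\rho$ on $X$, and $\lambda\ge6$. ∎

**Lemma 5.3.** *If an involution $\hat u\in\hat G$ exchanges two distinct apices, then only the identity fixes both of them.*

*Proof.* By Lemma 4.6(2), their common stabilizer has order at most 2. It is normalized by $\hat u$ and does not contain $\hat u$. By Lemma 5.2, distinct involutions of $\hat G$ do not commute. So this stabilizer is trivial. ∎

*Proof of Proposition 5.1.* Translations of order $p$ satisfy (E) by Lemma 3.3(1). Let $\hat t$, $t=rs$, $Z$ and $\lambda$ be as in Lemma 5.2(2), and put $D=\langle r,s\rangle$. By (5.1), $\ell(\hat t)\ge3/25$. By Lemma 3.3(2), $\hat t$ preserves a line in $\hat X$. Let $\Lambda$ be any such line. We prove two claims:

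- **(a)** if $\omega(\Lambda,\hat g\Lambda)>3\ell(\hat t)+10$, then $\hat g\in E(\hat t)=N_{\hat G}(\langle\hat t\rangle)$;
- **(b)** the group $E(\hat t)$ is infinite dihedral.

Given (b), Lemma 3.3(2) allows us to choose $\Lambda$ invariant under $E(\hat t)$, and then (L) follows from (a). Note that every $\hat g\in E(\hat t)$ satisfies the hypothesis of (a), since two $\hat t$-invariant lines have infinite overlap.

Let $\hat g$ satisfy the hypothesis of (a), and fix $o\in Z$. By Lemma 3.2(4), one of the two elements $\hat t'=\hat g\hat t^{\pm1}\hat g^{-1}$ has the following property. For any $\hat o'\in X/K$ and all large $n$, the points
$$x=t^{-n}o,\qquad y=t^no,\qquad\hat x'=\hat t'^{-n}\hat o',\qquad\hat y'=\hat t'^n\hat o'$$
satisfy $[\hat x,\hat y;\hat x',\hat y']>3\lambda+200$ in the metric $\hat\rho$.

Join $\hat x,\hat x',\hat y',\hat y$ in this order by three geodesics. The point $\hat o'$ and the middle geodesic will be specified below. By Lemma 4.5, this path lifts to a path with corners $x,x',y',y$. By (4.5), $[x,y;x',y']>3\lambda+200$ in the metric $\rho$.

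Put $\alpha=\pi_Z(x')$ and $\beta=\pi_Z(y')$. Lemmas 3.1(2) and 4.4(1) give
$$\rho(x,x')\ge\rho(x,\alpha)+\rho(\alpha,x')-50,\qquad\rho(y,y')\ge\rho(y,\beta)+\rho(\beta,y')-50 .$$
Bounding $\rho(x,y)$ and $\rho(x',y')$ by paths through $\alpha$ and $\beta$, we get $[x,y;x',y']\le\rho(\alpha,\beta)+50$. Thus
$$\rho(\alpha,\beta)>3\lambda+150.\tag{5.3}$$

*Case 1: $\operatorname{diam}\pi_Z(Y)\le135$ for all $Y\in\mathcal Y$.*

Then $\operatorname{diam}\pi_Y(Z)\le140$ for all $Y\in\mathcal Y$. Take $\hat o'=\hat g\hat o$. As middle geodesic, take the $\hat g$-translate of the image of a geodesic between $x$ and $y$. By the second part of Lemma 4.5, we can arrange that $x',y'\in gZ$ for some lift $g$ of $\hat g$.

If $g\notin E_Z$, then $d(\alpha,\beta)\le3\ell(t)+14$ by (L) and Lemma 3.2(1). So for a suitable sign, $\beta$ lies between $\alpha$ and $t^{\pm3}\alpha$, or within 14 of $t^{\pm3}\alpha$. By Lemma 4.4(1) and (5.1), $\rho(\alpha,\beta)\le3\lambda+62$. This contradicts (5.3).

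Hence $\hat g$ lies in the image of $E_Z$. This proves (a) and shows that $E(\hat t)$ equals that image. An infinite quotient of the infinite dihedral group is infinite dihedral, so (b) holds.

*Case 2: $\operatorname{diam}\pi_Z(Y)>135$ for some $Y\in\mathcal Y$.*

Lemmas 3.2(2) and 4.4(3) give the following, for $w,w'\in X$ and $Y_1\in DY$.

> $(*)$ If $\pi_Z(Y_1)$ lies between $\pi_Z(w)$ and $\pi_Z(w')$, then every geodesic of $\Gamma$ from $w$ to $w'$ passes through $v_{Y_1}$.

So each finite subset of $Dv_Y$ lies on a geodesic joining two points of $Z$. By (4.5), that geodesic maps isometrically to $\hat\Gamma$. Hence $Dv_Y$ maps isometrically to $\hat\Gamma$, and its image is isometric to a subset of $\mathbb R$ on which $\hat t$ acts as a shift by $\lambda$.

The $\langle\hat t\rangle$-translates of a geodesic from $\hat v_Y$ to $\hat t\hat v_Y$ therefore form a bi-infinite geodesic $\hat\gamma$ of $\hat\Gamma$, which $\hat t$ shifts by $\lambda$. Take $\hat o'$ on $\hat g\hat\gamma$, and take the middle geodesic inside $\hat g\hat\gamma$.

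Orient $Z$ by $t$, and let $[e,f]$ be the closure of $\pi_Z(Y)$. By Lemma 3.1(2) and (3.1), the points $e$ and $f$ are within 5 of $Y$. So $\rho(e,f)\le48$. If $\alpha$ and $\beta$ both belonged to some $[t^je,t^{j+3}f]$, two applications of Lemma 4.4(1) would give
$$\rho(\alpha,\beta)\le\rho(e,t^3f)+8\le3\lambda+104,$$
contradicting (5.3). So the segment between $\alpha$ and $\beta$ contains some $[t^je,t^{j+2}f]$. Replacing $Y$ by $t^jY$, we may assume that it contains $[e,t^2f]$.

Choose an involution $u\in D$ with $uf\in(e,te]$. Then $uY\ne Y$, and the projections to $Z$ of $Y$, $uY$, $tY$ and $tuY$ all lie in $[e,t^2f]$. By $(*)$ applied to $x'$ and $y'$, the line $\hat g\hat\gamma$ contains
$$\hat v_Y,\qquad\hat u\hat v_Y,\qquad\hat t\hat v_Y,\qquad\hat t\hat u\hat v_Y .$$
An isometric embedding of these points into $\mathbb R$ is unique up to an isometry of $\mathbb R$, and $\hat t'$ shifts $\hat g\hat\gamma$ by $\lambda$. So one of $\hat t'^{\pm1}$ agrees with $\hat t$ on both $\hat v_Y$ and $\hat u\hat v_Y$. By Lemma 5.3 it equals $\hat t$. This proves (a).

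For (b), let $\hat g\in E(\hat t)$. The line $\hat g\hat\gamma$ is $\hat t$-invariant, and by the above it meets $\langle\hat t\rangle\hat v_Y$. So it contains $\hat v_Y$. Thus the orbit $E(\hat t)\hat v_Y$ lies on $\hat\gamma$. The group $E(\hat t)$ acts by isometries on this uniformly discrete subset of a line, and the action is faithful by Lemma 5.3. So $E(\hat t)$ is a discrete group of isometries of $\mathbb R$. It contains a shift and a reflection, and is therefore infinite dihedral. ∎

### 5.2. Passing to the limit

**Lemma 5.4.** *If $(G,T)\in\mathcal C'(p)$, then the action on $T$, with edges of length 1, is admissible.*

*Proof.* Elliptic translations satisfy (E). Let $t$ be a loxodromic translation with invariant line $Z$, so that $\ell(t)\ge1$.

Suppose that $z\in G$ fixes a segment of $Z$ of length $\ell(t)+4$. This segment contains the centres of two distinct involutions $r,s$ reflecting $Z$, each at distance at least 2 from its ends. The element $r\cdot zrz^{-1}$ fixes a segment of length 4, so it is trivial by Definition 2.3(1). The same holds for $s$. Thus $z=1$ by Definition 2.3(2).

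It follows that $E(t)$ acts faithfully on the simplicial line $Z$, so it is infinite dihedral. In a tree, $\omega(Z,gZ)$ is at most the length of $Z\cap gZ$. If this length exceeds $3\ell(t)+10$, then one of the elements $t^{-1}gt^{\pm1}g^{-1}$ fixes a segment of $Z$ of length $\ell(t)+4$. Hence $g\in E(t)$. ∎

*Proof of Proposition 2.5.* Put $(G_0,X_0)=(G,T)$ and $(G_{n+1},X_{n+1})=(\hat G_n,\hat X_n)$. All these actions are admissible, by Lemma 5.4 and Proposition 5.1. Let $\bar G$ be the direct limit of the groups $G_n$.

The natural maps $X_n\to X_{n+1}$ are equivariant, and the kernel of $G_n\to G_{n+1}$ acts freely on $X_n$. So every subgroup of $G_n$ that fixes a point of $X_n$ embeds into $\bar G$. This gives (1), and shows that translations of order $p$ remain translations of order $p$.

Elements that commute in $\bar G$ already commute in some $G_m$. By Lemma 4.6(1), the centralizer of a translation of order $p$ of $G_n$ therefore maps onto its centralizer in every later group and in $\bar G$. This gives (3), and shows that thin translations remain thin. By Lemma 5.2 and induction, every translation of order $p$ of $G_n$ is thin or is the image of an elliptic translation of $G$.

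Finally, a translation of $\bar G$ comes from a translation $t$ of some $G_n$, whose images in all later groups are translations. Since $\rho\le\lceil d\,\rceil$, each step divides stable lengths by at least 50. So the image of $t$ eventually has stable length less than $3/25$, and it then has order $p$. This gives (2). ∎

## 6. Proof of Proposition 2.4

Start with the graph of groups that has two vertices $G$ and $H$, joined by an edge with group $C$.

Consider the subgroups $\langle t\rangle$, where $t$ is either a translation of $G$ not conjugate to $a$, or a translation of $H$. Choose one subgroup from each conjugacy class in the relevant vertex group, and let $N$ be its normalizer there. Since $t$ is thin, $N/\langle t\rangle$ embeds into $\mathbb F_p^*$. So $N\cong\mathbb F_p\rtimes C_d$ with a faithful action and $d$ even, and $N$ embeds into $\Phi$.

For each such $N$, add an edge with group $N$, oriented from the vertex containing $N$ to the vertex $G$. At its terminal end, use an embedding $N\to\Phi$. Let $G^*$ be the fundamental group of the resulting graph of groups, and let $T$ be its Bass–Serre tree. The inclusion $G*_CH\le G^*$, the cardinality bound and (1) are clear. Both $C$ and the groups $N$ have the following property.

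> $(\dagger)$ Every non-trivial element of an edge group is a translation of that edge group or commutes with one of its involutions.

*Elliptic translations.* Let $t=rs$ be elliptic. Then $r$ and $s$ have a common fixed vertex $v$, so $t$ is a translation of the stabilizer $G^*_v$ and has order $p$. By Lemma 2.2(1), $t$ commutes with no involution of $G^*_v$. By $(\dagger)$, if $t$ fixes an edge at $v$, then it is a translation of the group of that edge. Consequently $t$ is a translation of the stabilizer of every vertex of $\mathrm{Fix}(t)$. Moreover, all edges of $\mathrm{Fix}(t)$ are of the oriented kind, since $C$ has no translations.

Call a vertex of $\mathrm{Fix}(t)$ *affine* if it is a coset $gG$ such that $g^{-1}tg$ is conjugate to $a$ in $G$. All elements of order $p$ of $\Phi$ are conjugate to $a$. So every edge of $\mathrm{Fix}(t)$ goes from a non-affine vertex to an affine one. A non-affine vertex $v$ is the origin of exactly one edge fixed by $t$, namely the one whose group is the normalizer of $\langle t\rangle$ in $G^*_v$.

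Since $\mathrm{Fix}(t)$ is connected, it is a star centred at its unique affine vertex. In particular it contains no segment of length 3, and $t$ is conjugate to $a$. The centralizer of $t$ fixes the affine vertex, so $\mathrm{Cen}_{G^*}(a)=\mathrm{Cen}_G(a)$.

*Loxodromic translations.* Suppose that $rs$ is loxodromic and that $g\ne1$ commutes with $r$ and $s$. Then $g$ fixes the segment joining the disjoint subtrees $\mathrm{Fix}(r)$ and $\mathrm{Fix}(s)$. Let $e$ be the first edge of this segment, starting at $v\in\mathrm{Fix}(r)$. We have $g\in G^*_e$ and $r\in G^*_v\setminus G^*_e$. By $(\dagger)$, either $g$ is a translation of $G^*_v$ commuting with $r$, or $g$ commutes with two distinct involutions of $G^*_v$. Both possibilities contradict Lemma 2.2(1).

Thus $(G^*,T)\in\mathcal C'(p)$. This proves Proposition 2.4, and with it Theorem 1.1. ∎
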